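# Berry–Esseen bounds for the maximum pseudolikelihood estimator of marked Gibbs point processes with finite or infinite range

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the maximum pseudolikelihood estimator for exponential families of marked Gibbs point processes in $\mathbb R^d$. The studentized estimator is shown to satisfy a Berry–Esseen bound of the optimal order $(\text{volume})^{-1/2}$, plus an explicit edge term which vanishes for finite range models. No stationarity, ergodicity or uniqueness of the Gibbs measure is needed, and nondegeneracy of the covariance follows from identifiability alone. For pair potentials decaying like $|x|^{-\gamma}$, asymptotic normality at the parametric rate holds for $\gamma>3d/2$, and this threshold is sharp.

## 1. Introduction

The pseudolikelihood is a standard tool for fitting Gibbs point processes, since it involves no normalizing constant. Its theory should ideally hold throughout the parameter space, because a single realization does not reveal whether the model is near a phase transition. The available results of this kind give no rate of convergence, need a separate check that the limiting covariance is invertible, and exclude slowly decaying interactions. This paper addresses these three points.

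Let us first review earlier work. Jensen and Møller (1991) and Mase (1995) proved consistency. Jensen and Künsch (1994) obtained asymptotic normality for two-parameter pairwise models, replacing mixing by conditional centring. Billiot, Coeurjolly and Drouilhet (2008) treated stationary, locally stable, finite range exponential families. Their studentized limit theorem requires a nondegeneracy condition **[SDP]**, which they verify example by example and expect to hold for all well-parametrized models. Still with finite range, Coeurjolly and Drouilhet (2010) dropped local stability and the exponential form, Coeurjolly and Rubak (2013) gave a block-free covariance estimator, and Ba and Coeurjolly (2020) considered inhomogeneous models.

The closest result for infinite range is due to Coeurjolly and Lavancier (2017). They proved asymptotic normality for stationary superstable pair models with decay exponent $\gamma>2d$, and left the range $d<\gamma<2d$ open. For spin systems, Comets and Janžura (1998) and Deb (2025) proved studentized limit theorems without stationarity. These theorems give no rate, and Deb's general theorem assumes a lower bound on the studentizing variance. Rates for general Gibbs functionals are known under weak dependence, such as the non-percolation condition of Hirsch, Otto and Svane (2026).

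Our framework contains the models of both Billiot et al. (2008) and Coeurjolly and Lavancier (2017). The contributions are as follows.

1. We prove a Berry–Esseen bound of optimal order for the studentized estimator, uniformly over Gibbs measures, stationary or not. To our knowledge, no rate was known at all temperatures, even with finite range.
2. Identifiability implies nondegeneracy, so **[SDP]** is unnecessary.
3. We answer the question of Coeurjolly and Lavancier. Their estimator is asymptotically normal for $\gamma>3d/2$, which includes the three-dimensional Lennard-Jones model. For tails of exact order $|x|^{-\gamma}$ and constant sign with $\gamma\le 3d/2$, it has no centred Gaussian limit at the parametric rate. Under an extra variance condition, a correction restores normality for all $\gamma>d$.

Several ideas are borrowed. Stein's method was combined with the Georgii–Nguyen–Zessin formula by Torrisi (2017). Random norming follows Comets and Janžura (1998) and Deb (2025). The monotonicity argument for the Kolmogorov distance comes from Shao and Zhang (2019); see also Lachièze-Rey, Peccati and Yang (2022). Counting local patterns goes back to Geman and Graffigne (1986). The exponent $3d/2$ is implicit in the truncation bounds of Coeurjolly and Lavancier. The main new ingredient is the lower bound on the random covariance in Section 6.3.

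Section 2 fixes notation and Section 3 defines the models. The results are stated in Section 4 and applied to the examples in Section 5. Section 6 contains the proofs.

## 2. Background on marked Gibbs point processes

Let $\mathbb M$ be a Polish mark space with a probability measure. Let $\mathbb S=\mathbb R^d\times\mathbb M$, and let $du$ be the product of Lebesgue measure and the mark distribution. In expressions such as $u-w$ or $u\in\Lambda$, a marked point stands for its location. Balls $B(x,r)$ are closed, and $|\cdot|$ denotes Euclidean norm, volume or cardinality.

A configuration $\varphi$ is a locally finite set of marked points. We write $\varphi_B$ for its restriction to $B$, and $\varphi\pm u$ for the addition or removal of a point. Added points are tacitly distinct from all others, which discards only null sets. Put
$$D_wF(\varphi)=F(\varphi+w)-F(\varphi).$$
For $i\in\mathbb Z^d$, $N_i$ is the number of points in the cell $\Delta_i=i+[0,1)^d$.

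A point process $\Phi$ with law $P$ is Gibbs with conditional intensity $\lambda$ if
$$E\sum_{u\in\Phi}f(u,\Phi-u)=E\int f(u,\Phi)\lambda(u|\Phi)\,du\qquad\text{for all measurable }f\ge0. \tag{2.1}$$
Equivalently (Nguyen and Zessin (1979)), for bounded $B$, the law of $\Phi_B$ given $\Phi_{B^c}=\varphi$ has a density with respect to the unit Poisson process proportional to
$$\{u_1,\dots,u_k\}\mapsto\prod_{j\le k}\lambda(u_j|\varphi+u_1+\dots+u_{j-1}). \tag{2.2}$$

We say that $P$ satisfies the *Ruelle bound* with constant $\xi$ if, for each $k$, its $k$-th factorial moment measure has a density bounded by $\xi^k$. Then $P$ is locally absolutely continuous with respect to the Poisson process. Expanding $(1+(e^c-1))^{|\Phi_B|}$ also gives
$$Ee^{c|\Phi_B|}\le\exp\big(\xi(e^c-1)|B|\big),\qquad c>0. \tag{2.3}$$

## 3. Definitions and examples of models

Let $\Theta\subset\mathbb R^p$ be open, and fix $r_0>0$, $\delta\in[0,r_0]$ and $\gamma>d$. We consider
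$$\lambda_\theta(u|\varphi)=\kappa(u,\varphi)\,e^{-\theta^Tv(u|\varphi)},\qquad\theta\in\Theta.$$
The local statistic $v(u|\varphi)\in\mathbb R^p$ is translation invariant. The factor $\kappa(u,\varphi)$ is the indicator that no point of $\varphi$ is at distance less than $\delta$ from $u$. A configuration is *allowed* if its points are at least $\delta$ apart. The case $\delta=0$ has no hard core.

Local density is measured by the gauges
$$G^c_x(\varphi)=\sum_{i\in\mathbb Z^d}\psi(x-i)e^{cN_i(\varphi)},\qquad\psi(x)=(1+|x|)^{-\gamma}.$$
We only use configurations on which all gauges are finite. By (2.3), these carry every law satisfying a Ruelle bound. The notation $X\lesssim YG_x$ means that $|X|\le CYG_x^c$ for some constants $C,c$, whatever the points and the configuration.

For points $u_0,\dots,u_j$, let $\tau(u_0,\dots,u_j)$ be the maximum, over trees on these points, of the product of $\psi(u_a-u_b)$ along the edges. Set $\tau(u_0)=1$. A function $f(u,\varphi)$ is *$k$-regular* if
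$$D_{w_1}\cdots D_{w_j}f(u,\varphi)\lesssim\tau(u,w_1,\dots,w_j)\,(G_u+G_{w_1}+\dots+G_{w_j}),\qquad0\le j\le k.$$

Condition **[Mod]** consists of three statements.

**[Mod:R]** *Regularity*: $v(u|\varphi)=v^0(u|\varphi)+\sum_{w\in\varphi}s(u,w)$. Here $v^0$ is 3-regular and $v^0(u|\varphi)=\lim_{t\to\infty}v^0(u|\varphi_{B(u,t)})$. The function $s$ is symmetric, possibly unbounded, and vanishes for $|u-w|>r_0$.

**[Mod:S]** *Weak stability*: with $Z_u(\varphi)=1+\sum_{w\in\varphi}|s(u,w)|$, we have $Z_u^l\,\lambda_\theta(u|\varphi)\lesssim G_u$ for each $l\ge0$, locally uniformly in $\theta\in\Theta$.

**[Mod:E]** *Existence*: let $\mathcal G(\theta,\xi)$ be the set of Gibbs measures for $\lambda_\theta$ satisfying the Ruelle bound with constant $\xi$. For each $\theta\in\Theta$, this set is nonempty for some $\xi$.

Section 5 verifies **[Mod]** for the following two classes.

*Locally stable finite range models.* Here $v(u|\varphi)$ is the increment of a statistic of finite configurations. It depends only on $\varphi_{B(u,r_0)}$, and its norm is bounded by a polynomial in $|\varphi_{B(u,r_0)}|$. Moreover $\lambda_\theta$ is bounded, locally uniformly in $\theta$. This is the class of Billiot et al. (2008), whose growth condition we read as a bound on $|v|$, as their proofs do. It includes the overlap area, multi-Strauss, $k$-nearest-neighbour, Strauss disc, Geyer triplet and area-interaction models.

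*Superstable pair models.* There are no marks, $\delta=0$, and
$$v(u|\varphi)=(1,0,\dots,0)^T+\sum_{w\in\varphi}g(u-w).$$
The function $g=(0,g_2,\dots,g_p)^T$ is even, with $|g(x)|\le C|x|^{-\gamma}$ for $|x|>r_0$. For each $\theta\in\Theta$, the potential $\theta^Tg$ is superstable in the sense of Ruelle (1970). This contains the class of Coeurjolly and Lavancier (2017).

## 4. MPLE: presentation and asymptotic results

### 4.1. Pseudolikelihood

Let $\Lambda$ be a bounded convex set with volume $n$ and inradius $\ell$. The process is observed in a bounded Borel set $W\supset\Lambda\oplus B(0,r_0)$. As in Coeurjolly and Lavancier (2017), interactions may also be cut at a radius $R\in[r_0,\infty]$. With $W_u=W\cap B(u,R)$, set
$$\tilde v(u,\varphi)=1_\Lambda(u)\,v(u|\varphi_{W_u}),\qquad\tilde\lambda_\theta(u,\varphi)=1_\Lambda(u)\,\lambda_\theta(u|\varphi_{W_u}).$$
An omitted configuration argument is $\Phi$. The maximum pseudolikelihood estimator (MPLE) $\hat\theta$ maximizes over $\Theta$ the concave function
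$$LPL(\theta)=-\sum_{u\in\Phi_\Lambda}\theta^T\tilde v(u,\Phi-u)-\int_\Lambda\tilde\lambda_\theta(u)\,du.$$
Define
$$I_\theta(f)=\sum_{u\in\Phi_\Lambda}f(u,\Phi-u)-\int_\Lambda f\tilde\lambda_\theta\,du,\qquad J_\theta(w)=D_wI_\theta(\tilde v),$$
$$U(\theta)=\frac1n\int_\Lambda\tilde v\tilde v^T\tilde\lambda_\theta\,du,\qquad\Gamma(\theta)=\frac1n\int_\Lambda\tilde vJ_\theta^T\tilde\lambda_\theta\,du,\qquad\Sigma(\theta)=\frac{\Gamma(\theta)+\Gamma(\theta)^T}2.$$
The gradient of $LPL$ is $-I_\theta(\tilde v)$ and its Hessian is $-nU(\theta)$. The matrices $\hat U=U(\hat\theta)$ and $\hat\Sigma=\Sigma(\hat\theta)$ are computable from the data. A statistic that is undefined on some event is given an arbitrary value there.

The *edge term* is
$$b=n^{-1/2}\int_\Lambda\big(1+\min\{R,\operatorname{dist}(x,W^c)\}\big)^{d-\gamma}dx.$$
If $v(u|\varphi)$ depends only on $\varphi_{B(u,r_0)}$, we put $b=0$ instead.

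### 4.2. Asymptotic results of the MPLE

Call $f(u,\eta)$ *nontrivial* if, for some $k\ge0$, it is nonzero on a set of positive measure of $(u,\eta)\in\mathbb S\times\mathbb S^k$ with $\eta+u$ allowed. Our only further assumption is the following.

**[Ident]** For every $y\ne0$, the function $y^Tv$ is nontrivial.

This condition is necessary: if it fails for $y$, then $\theta$ and $\theta+ty$ have the same Gibbs measures.

From now on we assume **[Mod]** and **[Ident]**, and $\Phi$ has an arbitrary law $P\in\mathcal G(\theta^\star,\xi)$ with $\theta^\star\in\Theta$. The positive constants $\ell_0,c,C,C_q$ below depend only on the model, $\theta^\star$, $\xi$ and, where indicated, $q$. We assume $\min(\ell,R)\ge\ell_0$.

**Theorem 1.** *For all $q\ge1$ and $0<t\le1$,*
$$P(|\hat\theta-\theta^\star|>t)\le C_q\Big(\frac{1+b}{t\sqrt n}\Big)^q.$$

By the Borel–Cantelli lemma, the MPLE with $R=\infty$ is therefore strongly consistent along cubes of integer side, for every $\gamma>d$.

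For a unit vector $y\in\mathbb R^p$, consider
$$T_y=\sqrt n\,y^T\hat\Sigma^{-1/2}\hat U(\hat\theta-\theta^\star),\qquad T_y'=\frac{\sqrt n\,y^T(\hat\theta-\theta^\star)}{(y^T\hat U^{-1}\hat\Sigma\hat U^{-1}y)^{1/2}}.$$
Let $F_{\mathcal N}$ be the standard normal distribution function. Our main result is the following.

**Theorem 2.** *We have*
$$\sup_{|y|=1}\ \sup_{z\in\mathbb R}\big|P(T_y\le z)-F_{\mathcal N}(z)\big|\le C\,(n^{-1/2}+b),$$
*and the same bound holds for $T'_y$. In particular, if $n\to\infty$ and $b\to0$, then $\sqrt n\,\hat\Sigma^{-1/2}\hat U(\hat\theta-\theta^\star)\to\mathcal N(0,\mathrm{Id}_p)$ in distribution.*

**Corollary 3.** *(i) If $n^{-1/2}+b$ is small enough, then $\operatorname{Var}(n^{-1/2}\nabla LPL(\theta^\star))\ge c\,\mathrm{Id}_p$.*

*(ii) Let $P$ be stationary and ergodic. There are positive definite matrices $U_\infty,\Sigma_\infty$ such that, as $\ell,R\to\infty$ and $b\to0$,*
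$$\sqrt n(\hat\theta-\theta^\star)\to\mathcal N(0,U_\infty^{-1}\Sigma_\infty U_\infty^{-1})\quad\text{in distribution.} \tag{4.1}$$

The last result concerns slow decay, where $b$ does not tend to zero if $\Lambda$ fills a positive fraction of $W$.

**Theorem 4.** *Consider a superstable pair model with $P$ stationary and ergodic. Let $W$ and $\Lambda$ be cubes centred at $0$, where $W$ has side $L\to\infty$ and $\liminf n/L^d>0$. Let $R\to\infty$.*

*(i) Suppose that on $\{|x|>r_0\}$ the function $|x|^\gamma\,\theta^{\star T}g(x)$ has constant sign and is bounded away from $0$. If $\gamma<3d/2$, then for some $c'>0$,*
$$P\big(\sqrt n|\hat\theta-\theta^\star|\ge c'L^{3d/2-\gamma}\big)\to1.$$
*If $\gamma=3d/2$, then $\sqrt n(\hat\theta-\theta^\star)$ does not converge to a centred Gaussian law.*

*(ii) Let $\gamma>d$ be arbitrary. Suppose that, for some $C'$, $\operatorname{Var}\sum_{w\in\Phi}f(w)\le C'\int f^2$ for all bounded integrable $f$. Take $R=\infty$ and a margin $r=\operatorname{dist}(\Lambda,W^c)$ with $r^{2\gamma-d}/L^d\to\infty$. Add $L^{-d}|\Phi_W|\int_{W^c}g(u-x)\,dx$ to $\tilde v(u,\cdot)$ in both terms of $LPL$. Then the resulting estimator satisfies (4.1).*

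**Remark 1.** The order $n^{-1/2}$ in Theorem 2 cannot be improved. For the Poisson model ($p=1$, $v=1$), $T_y$ is a function of $|\Phi_\Lambda|$, so it has an atom of mass at least $cn^{-1/2}$.

**Remark 2.** Only Theorem 4(ii) uses a weak dependence hypothesis. That hypothesis holds when the truncated pair correlation function is integrable.

## 5. Back to examples

Jensen's inequality gives, for all $c>0$ and $l\ge1$,
$$(G_x^c)^l\lesssim G_x,\qquad\exp\Big(c\sum_{w\in\varphi}\psi(x-w)\Big)\lesssim G_x. \tag{5.1}$$

### 5.1. Locally stable finite range models

*Assumption* **[Mod]**. Take $s=0$ and any $\gamma>d$. By (5.1), $v\lesssim G_u$. A difference of $v$ vanishes unless all the $w_i$ lie in $B(u,r_0)$, and then $\tau$ is bounded below. This gives **[Mod:R]**, and **[Mod:S]** is immediate.

Translation invariant, locally stable, finite range energies admit a Gibbs measure (Bertin, Billiot and Drouilhet (1999)). Iterating (2.1) shows that *every* Gibbs measure satisfies the Ruelle bound with $\xi=\sup\lambda_\theta$.

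In the hard-core multi-Strauss model, $\lambda_\theta$ is bounded only on allowed configurations. This suffices for **[Mod:E]**, and **[Mod:S]** follows from (5.1) because $v$ grows linearly.

*Assumption* **[Ident]**. By local absolute continuity, it follows from the condition of the same name in Billiot et al. (2008). For the hard-core multi-Strauss model, take $\eta$ empty or a single point.

Theorem 2 thus holds with the bound $Cn^{-1/2}$, uniformly over all Gibbs measures. The matrix (4.4) of Billiot et al. is the limit of the variances in Corollary 3(i), so it is positive definite. This was the only purpose of **[SDP]**.

### 5.2. Superstable pair models

*Assumption* **[Mod]**. Take $s(u,w)=g(u-w)1\{|u-w|\le r_0\}$. First differences of $v^0$ are bounded by $C\psi(u-w)$ and higher ones vanish, which gives **[Mod:R]**.

A stable potential is bounded below. Applying this to small perturbations of $\theta$ in each coordinate gives $\theta^Tg\ge\epsilon|g|-C$, locally uniformly in $\theta$. Hence
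$$\lambda_\theta(u|\varphi)\le C\exp\Big(-\epsilon Z_u+C\sum_{w\in\varphi}\psi(u-w)\Big),$$
and **[Mod:S]** follows from (5.1).

The decay of $g$ makes the potential lower regular. For superstable lower regular potentials, tempered Gibbs measures exist and each satisfies a Ruelle bound (Ruelle (1970), Section 5). This gives **[Mod:E]**.

*Assumption* **[Ident]**. Taking $\eta$ empty or a single point shows that it holds when $g_2,\dots,g_p$ are linearly independent modulo null sets.

Now let $W$ be a cube of side $L$, let $\Lambda$ be obtained by removing a margin $r\le L/4$, and let $R\ge r$. Then $b\le L^{d/2}r^{d-\gamma}$, with the following consequences.

- If $\gamma>3d/2$, then $b\to0$ for $r=L^\alpha$ with $d/(2\gamma-2d)<\alpha<1$. A vanishing fraction of the window is discarded.
- If $\gamma\ge2d$, the choice $r=\frac14L^{d/(\gamma-d)}$ gives the optimal bound $Cn^{-1/2}$. The Lennard-Jones model in $\mathbb R^3$ has $\gamma=6=2d$.

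## 6. Annex: Proofs

All constants are uniform in $\Lambda,W,R$, in $P\in\mathcal G(\theta^\star,\xi)$, and in $\theta$ within a closed ball $\Theta_0\subset\Theta$ centred at $\theta^\star$. An omitted parameter is $\theta^\star$.

We write $X=\mathcal O(a)$ if $\|X\|_{L^q}\le C_qa$ for every $q$, uniformly in any point on which $X$ depends. By (2.3), $G^c_x=\mathcal O(1)$. An event is *overwhelming* if its complement has probability at most $C_qn^{-q}$ for every $q$.

### 6.1. Tools

Gauges increase with $\varphi$. They change by a bounded factor when a point is added or when $x$ moves a bounded distance. By (5.1), $G_xG_y\lesssim G_x+G_y$.

We also have $\psi(x-y)\psi(y-z)\le2^\gamma\psi(x-z)(\psi(x-y)+\psi(y-z))$ and $N_i\lesssim G_i$. It follows that
$$\int\psi(x-y)G_y\,dy+\sum_{w\in\varphi}\psi(x-w)G_w\lesssim G_x. \tag{6.1}$$

Let $f$ be 1-regular and let $\varphi'\subset\varphi$ be finite. Adding the points one at a time gives
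$$f(u,\varphi)-f(u,\varphi')\lesssim\sum_{w\in\varphi\setminus\varphi'}\psi(u-w)(G_u+G_w)(\varphi). \tag{6.2}$$
This extends to infinite $\varphi$ when $f=v^0$, or when $f$ depends only on $\varphi_W$.

**Lemma 5.** *For each $c>0$ there is $C_1=C_1(c,\xi)$ with the following property. If $a_i\in[0,1]$ and $\sum a_i\le A$ with $A\ge1$, then $P(\sum_ia_ie^{cN_i}>C_1A)\le C_qA^{-q}$ for every $q$.*

**Proof.** Put $K_0=\exp(\xi(e^c-1))$ and $X_i=A^{-1/2}a_ie^{cN_i}$. Markov's inequality of order $2q+2$ gives $P(\sup_iX_i>1)\le C_qA^{-q}$.

Next use $e^{\min(x,1)}\le1+2x$, expand the product, and apply (2.3) to unions of cells:
$$Ee^{\sum_i\min(X_i,1)}\le E\prod_i(1+2X_i)\le\prod_i(1+2A^{-1/2}a_iK_0)\le e^{2K_0\sqrt A}.$$
So $\sum_i\min(X_i,1)>3K_0\sqrt A$ has probability at most $e^{-K_0\sqrt A}$. Take $C_1=3K_0$. ∎

In particular, for each $c$ there is $C$ such that $\{\bar G\le C\}$ is overwhelming, where $\bar G=n^{-1}\int_\Lambda G_x^c\,dx$.

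Call $f$ *$k$-admissible* if $f(u,\varphi)=f^0(u,\varphi)+\sum_{w\in\varphi}s'(u,w)$, where $f^0$ is $k$-regular and $|s'|\le C|s|$. Such a function satisfies $f\lesssim Z_uG_u$. Since $W_u\supset B(u,r_0)$ for $u\in\Lambda$, the function $\tilde v$ is 3-admissible, and $Z_u^l\tilde\lambda_\theta\lesssim G_u$ for every $l$.

**Lemma 6.** *Let $1\le k\le3$.*

*(a) If $f_1,\dots,f_l$ are $k$-admissible ($l\ge0$), then $f_1\cdots f_l\tilde\lambda_\theta$ and $f_1\cdots f_l\lambda_\theta$ are $k$-regular.*

*(b) If $f$ is $k$-admissible, then $(w,\varphi)\mapsto D_wI_\theta(f)$ is $(k-1)$-admissible.*

*(c) If $f$ is 1-regular, then $\bar f=n^{-1}\int_\Lambda f\,du$ satisfies $\bar f\lesssim\bar G$ and $D_w\bar f\lesssim G_w/n$.*

**Proof.** (a) We treat $\tilde\lambda_\theta$, the other case being identical. We use induction on the order $j$ of the difference. The case $j=0$ follows from **[Mod:S]**.

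Suppose some $w_i$ lies in $B(u,r_0)$. Bound the difference by two differences of order $j-1$ in the other points. This suffices, since attaching $w_i$ to $u$ changes the weight of a tree by a bounded factor.

Otherwise, adding the $w_i$ changes neither $\kappa$, nor $Z_u$, nor the singular parts. For $t\in[0,1]^j$, let $z(t)$ be the multilinear interpolation of the $2^j$ vectors
$$(f_1,\dots,f_l,\tilde v)\Big(u,\varphi+\sum_{i\in B}w_i\Big),\qquad B\subset\{1,\dots,j\}.$$
Put $F(z_1,\dots,z_l,z')=\kappa z_1\cdots z_le^{-\theta^Tz'}$. For $u\in\Lambda$, the difference equals $\int_{[0,1]^j}\partial_{t_1}\cdots\partial_{t_j}F(z(t))\,dt$.

By convexity, $e^{-\theta^Tz'(t)}$ is at most its largest value at a vertex. So by **[Mod:S]**, the derivatives of $F$ of order at most 3 at $z(t)$ are $\lesssim G_u$. For nonempty $B$, the derivative of $z$ in the variables $(t_i)_{i\in B}$ is a convex combination of differences in $(w_i)_{i\in B}$. It is therefore bounded by $\tau(u,(w_i)_{i\in B})$ times gauges.

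The chain rule expresses the integrand as a sum over partitions of $\{1,\dots,j\}$. The trees of the blocks, glued at $u$, form a tree on all the points. This proves (a).

(b) The singular part of $f$ in the sum defining $I_\theta(f)$ contributes
$$\sum_{u\in\varphi}\big[1_\Lambda(w)s'(w,u)+1_\Lambda(u)s'(u,w)\big]$$
to $D_wI_\theta(f)$, which has the required form. For $1\le j\le k$, applying $D_{w_1}\cdots D_{w_j}$ to the rest of $I_\theta(f)$ gives
$$\sum_{i}1_\Lambda(w_i)\Big(\prod_{i'\ne i}D_{w_{i'}}\Big)f^0(w_i,\varphi)+\sum_{u\in\varphi_\Lambda}D_{w_1}\cdots D_{w_j}f^0(u,\varphi-u)-\int_\Lambda D_{w_1}\cdots D_{w_j}(f\tilde\lambda_\theta)\,du.$$
The first sum obeys the required bound by definition. For the other terms, use (a), (6.1) and
$$\tau(u,w_1,\dots,w_j)\le C\,\tau(w_1,\dots,w_j)\sum_i\psi(u-w_i).$$
To prove this inequality, delete $u$ from a tree and join its nearest tree neighbour to its other neighbours. Each replaced edge at most doubles in length.

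(c) This follows from (6.1). ∎

For $u\in\Lambda$, let $e(u)=\lambda(u|\Phi)-\tilde\lambda(u)$. Then
$$|e(u)|\le C\max(\lambda,\tilde\lambda)\,|v^0(u|\Phi)-v^0(u|\Phi_{W_u})|.$$
By (6.2) and Minkowski's inequality over cells, the last factor is $\mathcal O((1+\operatorname{dist}(u,W_u^c))^{d-\gamma})$. It is zero for finite range. Hence, for all $l$ and $q$,
$$\int_\Lambda\|Z_u^l\,e(u)\|_{L^q}\,du\le C_{l,q}\sqrt n\,b. \tag{6.3}$$

Applying (2.1) to $f(u,\varphi)F(\varphi+u)$ gives the integration by parts formula
$$E[F\,I(f)]=E\int_\Lambda f\tilde\lambda\,D_uF\,du+E\int_\Lambda f(u)F(\Phi+u)e(u)\,du. \tag{6.4}$$
In each use below, integrability follows from $Z_u^l(\lambda+\tilde\lambda)=\mathcal O(1)$.

**Lemma 7.** *If $f$ is a product of 1-admissible functions, then $I(f)=\mathcal O(\sqrt n(1+b))$.*

**Proof.** Let $l$ be the number of factors, and put $V_i=\sum_{u\in\Phi_{\Delta_i}}Z_u(\Phi-u)^l$. By Hölder's inequality and (2.1),
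$$EV_i^q\le E\int_{\Delta_i}(N_i+1)^{q-1}Z_u^{lq}\lambda\,du\le C_q.$$
In particular, $I(f)$ has moments of all orders.

For $u\in\Phi$ we have $1+|s(u,w)|\le Z_w(\Phi)$. The product rule then gives
$$D_wf(u,\Phi-u)\lesssim\psi(u-w)\,Z_u(\Phi-u)^lZ_w^l\,(G_u+G_w).$$
Sum over $u$ cell by cell, and use Lemma 6(a),(c) for the integral term. This yields $|D_wI(f)|\le Z_w^l\,\mathcal O(1)$.

Put $Y=I(f)/\sqrt n$ and let $q$ be even. Then
$$|D_w(Y^{q-1})|\le n^{-1/2}Z_w^{lq}(1+|Y|^{q-2})\,\mathcal O(1).$$
Apply (6.4) with $F=Y^{q-1}$, followed by (6.3) and Hölder's inequality:
$$\|Y\|_{L^q}^q\le C_q\big(1+\|Y\|_{L^q}^{q-2}\big)+C_qb\big(1+\|Y\|_{L^q}^{q-1}\big).$$
Hence $\|Y\|_{L^q}\le C_q(1+b)$. ∎

The next lemma turns positivity on finite configurations into positivity of spatial averages. Let $A(u,\varphi)$ be defined for each choice of $\Lambda,W,R$, and let $A_\infty$ be translation invariant. We say that $A$ has *bulk limit* $A_\infty$ if, for all $k$ and $r$,
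$$\sup|A(u,\eta)-A_\infty(u,\eta)|\to0\quad\text{as }t\to\infty.$$
The supremum is over all choices with $R\ge t$, $B(x,t)\subset\Lambda$, $|\eta|=k$ and $\eta+u\subset B(x,r)$.

**Lemma 8.** *Let $A\ge0$ be 1-regular, depend only on $\varphi_W$, and have a nontrivial bulk limit. There is $c_A>0$ such that, for $\ell$ and $R$ large enough, the event $\{\int_\Lambda A\,du\ge c_An\}$ is overwhelming.*

**Proof.** *Choice of a pattern.* By nontriviality, there are $k$, $r$, $\epsilon>0$ and a set $\mathcal A$ of allowed $k$-point configurations in $B(0,r)$, of positive measure, with two properties. The values $|s(u,w)|$ for distinct $u,w\in\eta\in\mathcal A$ are bounded, and $\int_{B(0,r)}A_\infty(u,\eta)du\ge3\epsilon$ on $\mathcal A$.

Let $\mathcal A_x$ be the translate of $\mathcal A$ by $x$. Fix $t$ such that $\int_{B(x,r)}A(u,\eta)du\ge2\epsilon$ whenever $\eta\in\mathcal A_x$, $R\ge t$ and $B(x,t)\subset\Lambda$.

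*Choice of scales.* Let $\gamma'=(\gamma+d)/2$, and define
$$H_x=\sum_i(1+|x-i|)^{-\gamma'}e^{cN_i},\qquad B_x=x+[-\rho,\rho)^d,\qquad x\in\mathbb Z^d.$$
Here $\rho>\max(t,2r,r+r_0)$ is an integer. Take $c$ so large that, for $u\in B(x,r)$,
$$|A(u,\varphi)-A(u,\varphi_{B_x})|\le C_2\,\rho^{\gamma'-\gamma}H_x(\varphi), \tag{6.5}$$
with $c$ and $C_2$ independent of $\rho$. This is possible by (6.2), together with (6.1) for the exponent $\gamma'$. We also take $c$ so large that $|v^0(u|\cdot)|+\lambda(u|\cdot)\le CH_u$.

By Lemma 5, there is $M$ such that, for any finite nonempty $\mathcal X\subset\mathbb Z^d$, at least half of the $x\in\mathcal X$ satisfy $H_x(\Phi)\le M$, except with probability $C_q|\mathcal X|^{-q}$. Now choose, in this order:

- $\rho$ such that $C_2|B(0,r)|\rho^{\gamma'-\gamma}e^{ck}(M+1)\le\epsilon$;
- $k'\ge k$ such that $H_x(\varphi)\le M$ implies $|\varphi_{B_x}|\le k'$;
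- an integer $\rho'>2\rho$ such that $e^{ck'}\sum_{|i|\ge\rho'-\rho}(1+|i|)^{-\gamma'}\le1$.

Let $\mathcal X=\{x\in\rho'\mathbb Z^d:B_x\subset\Lambda\}$. By convexity, eroding $\Lambda$ by a radius $a<\ell$ leaves a volume at least $(1-a/\ell)^dn$. So $|\mathcal X|/n$ is bounded below for large $\ell$.

*Counting occurrences.* Put $\mathcal X_1=\{x\in\mathcal X:|\Phi_{B_x}|\le k'\}$. Let $\Phi^0$ be $\Phi$ with the cubes $B_x$, $x\in\mathcal X_1$, emptied. Put $\mathcal X_2=\{x\in\mathcal X_1:H_x(\Phi^0)\le M\}$. This set contains every $x\in\mathcal X$ with $H_x(\Phi)\le M$, so $\{|\mathcal X_2|\ge|\mathcal X|/2\}$ is overwhelming.

For $x\in\mathcal X_2$, the choice of $\rho'$ gives $H_x(\Phi_{B_x^c})\le M+1$. Under such a boundary condition, the weight (2.2) is bounded above on configurations of at most $k'$ points in $B_x$. It is bounded below on $\mathcal A_x$, because there $\kappa=1$ and $v$ is bounded in each factor. Hence, for a constant $\pi_0>0$,
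$$P\big(\Phi_{B_x}\in\mathcal A_x\ \big|\ \Phi_{B_x^c},\,x\in\mathcal X_1\big)\ge\pi_0\quad\text{on }\{H_x(\Phi_{B_x^c})\le M+1\}.$$

On $\{x\in\mathcal X_1\}$, the pair $(\mathcal X_1,\Phi^0)$ and the contents of the other cubes are functions of $\Phi_{B_x^c}$. Condition on $(\mathcal X_1,\Phi^0)$, which determines $\mathcal X_2$, and reveal the cubes of $\mathcal X_2$ one at a time. The number of $x\in\mathcal X_2$ with $\Phi_{B_x}\in\mathcal A_x$ stochastically dominates a binomial variable with parameters $(|\mathcal X_2|,\pi_0)$. On an overwhelming event it is therefore at least $\pi_0|\mathcal X|/4$.

Each such $x$ satisfies $H_x(\Phi)\le e^{ck}(M+1)$. By (6.5), it then satisfies $\int_{B(x,r)}A(u,\Phi)du\ge\epsilon$. These balls are disjoint and $A\ge0$, which proves the lemma. ∎

### 6.2. Proof of Theorem 1

*Step 1. Lower bound on the Hessian.* Fix a unit vector $y$. By Lemma 6(a) and **[Ident]**, Lemma 8 applies to $A=(y^T\tilde v)^2\tilde\lambda$, whose bulk limit is $(y^Tv)^2\lambda$. So $\{y^TUy\ge c_y\}$ is overwhelming for some $c_y>0$.

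The event $\{|U|\le C\}$ is also overwhelming. On it, the bound persists with $c_y/2$ in a deterministic neighbourhood of $y$. A finite cover of the sphere shows that $\{U\ge c\,\mathrm{Id}\}$ is overwhelming.

*Step 2. Lipschitz bounds.* We have $\partial_\theta J_\theta(w)=D_w(nU(\theta))\lesssim G_w$. By Lemma 6, $U(\cdot)$ and $\Gamma(\cdot)$ are bounded and Lipschitz on $\Theta_0$, with constants $\lesssim\bar G$.

*Conclusion step.* Let $\mathcal E_1$ be the overwhelming event on which $\bar G\le C$ and $U\ge c\,\mathrm{Id}$. Put $S=I(\tilde v)/\sqrt n$.

On $\mathcal E_1$, we have $U(\theta)\ge\frac c2\mathrm{Id}$ in a fixed ball around $\theta^\star$. Suppose also that $|S|\le\epsilon_0\sqrt n$, with $\epsilon_0$ small. By concavity, $LPL$ then has a unique global maximizer. It lies in that ball and satisfies
$$\sqrt n|\hat\theta-\theta^\star|\le C|S|,\qquad\sqrt n\,\bar U(\hat\theta-\theta^\star)=-S, \tag{6.6}$$
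where $\bar U$ is the mean of $U(\cdot)$ on the segment $[\theta^\star,\hat\theta]$. Lemma 7 gives $S=\mathcal O(1+b)$, and Markov's inequality completes the proof. ∎

### 6.3. Proof of Theorem 2

Steps 1 and 2 bound $\Sigma$ from below. Steps 3 and 4 carry out the normal approximation.

*Step 1. The increments of the score are nontrivial.* Define
$$J_\infty(w,\varphi)=v(w|\varphi)+\sum_{u\in\varphi}D_wv(u|\varphi-u)-\int_{\mathbb S}D_w(v\lambda)(u|\varphi)\,du. \tag{6.7}$$
We claim that $y^TJ_\infty$ is nontrivial for every $y\neq0$. The idea is that the score would otherwise have the same mean per unit volume under different parameters.

Suppose the claim fails for $y$, and put $h=y^Tv$. For finite $\eta$, let
$$\Psi(\eta)=\sum_{u\in\eta}h(u|\eta-u)-\int_{\mathbb S}\big[(h\lambda)(u|\eta)-(h\lambda)(u|\emptyset)\big]du.$$
The integral converges by Lemma 6(a) and (6.2). We have $\Psi(\emptyset)=0$ and $D_w\Psi=y^TJ_\infty(w,\cdot)$. By induction on the number of points, $\Psi$ vanishes on almost every finite allowed configuration.

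Take $\theta=\theta^\star+ty\in\Theta_0$ with $t\ge0$, and a Gibbs measure $P_\theta$ provided by **[Mod:E]**. The results of Section 6.1 also apply to $P_\theta$. In this step only, let $\Lambda$ be a growing cube, $W=\Lambda\oplus B(0,r_0)$ and $R=\infty$.

By (2.1), $\Phi$ is allowed $P_\theta$-almost surely. By local absolute continuity, $\Psi(\Phi_W)=0$ almost surely. Let $c_0$ be the mean of $(h\lambda)(u|\emptyset)$ over the mark of $u$. Then
$$0=y^TI_{\theta^\star}(\tilde v)+c_0n+\sum_{u\in\Phi_{W\setminus\Lambda}}h(u|\Phi_W-u)-\int_{\Lambda^c}\big[(h\lambda)(u|\Phi_W)-(h\lambda)(u|\emptyset)\big]du.$$

We take expectations under $P_\theta$.

- The sum contributes $O(|W\setminus\Lambda|)=o(n)$, by (2.1).
- The integral contributes at most $C\sum_{i:\Delta_i\cap W\neq\emptyset}\int_{\Lambda^c}\psi(x-i)dx=o(n)$, by (6.2).
- We have $E_\theta I_\theta(\tilde v)=O(\sqrt n\,b)=o(n)$, by (6.3) and (6.4) with $F=1$.

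Now $y^TI_{\theta^\star}(\tilde v)=y^TI_\theta(\tilde v)-\int_\Lambda A_t\,du$, where
$$A_t=y^T\tilde v\,(\tilde\lambda_{\theta^\star}-\tilde\lambda_\theta)=y^T\tilde v\,\big(1-e^{-ty^T\tilde v}\big)\tilde\lambda_{\theta^\star}\ge0.$$
Therefore $n^{-1}E_\theta\int_\Lambda A_t\,du\to c_0$. The choice $t=0$ gives $c_0=0$.

For $t>0$, $A_t$ is 1-regular, and its bulk limit $h(1-e^{-th})\lambda$ is nontrivial by **[Ident]**. Lemma 8 under $P_\theta$ then gives $c_0>0$. This contradiction proves the claim.

*Step 2. Lower bound on $\Sigma$.* Put $\varepsilon=n^{-1/2}+b$. We may assume $b\le1$, since the theorem is trivial otherwise. Let
$$K=\frac1n\int_\Lambda JJ^T\tilde\lambda\,du.$$

The function $J$ is given by (6.7) with $\tilde v,\tilde\lambda$ in place of $v,\lambda$. In the situation defining a bulk limit, with $t\ge4r$, the two formulas differ only in the integral over $|u-x|>t/2$. That part is at most $C_kt^{d-\gamma}$. Moreover, $(|J|+|J_\infty|)\lambda$ is bounded on $k$-point configurations.

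So $(y^TJ)^2\tilde\lambda$ has bulk limit $(y^TJ_\infty)^2\lambda$. It is 1-regular by Lemma 6. Step 1, Lemma 8 and the covering argument of Section 6.2 show that $\{K\ge c_1\mathrm{Id}\}$ is overwhelming for some $c_1>0$.

To pass from $K$ to $\Gamma$, consider the 2-admissible vector $f=(\tilde v,J)\in\mathbb R^{2p}$ and the matrix
$$Q=\frac1n\int_\Lambda f(u)\,\big(D_uI(f)\big)^T\tilde\lambda(u)\,du=\begin{pmatrix}\Gamma&*\\K&*\end{pmatrix}.$$
By Lemma 6, $Q\lesssim\bar G$ and $D_wQ\lesssim G_w/n$.

We show that $Q$ is nearly positive semidefinite. Let $Q^+$ be its Euclidean projection on the cone of symmetric positive semidefinite matrices, and put $\chi=Q-Q^+$. By the properties of projections on closed convex cones:

- $\chi$ is a 1-Lipschitz function of $Q$, with $|\chi|\le|Q|$;
- $\langle\chi,Q\rangle=|\chi|^2$;
- $x^T\chi x\le0$ for every $x\in\mathbb R^{2p}$.

Let $Y=I(f)/\sqrt n$, which is $\mathcal O(1)$ by Lemma 7. Apply (6.4) to the coordinates of $\chi Y$, and use (6.3):
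$$0\ge E[Y^T\chi Y]=n^{-1/2}E\int_\Lambda f^T\big[\chi\,D_uY+(D_u\chi)\,Y(\Phi+u)\big]\tilde\lambda\,du+O(b).$$
The first term in the bracket contributes $E\langle\chi,Q\rangle=E|\chi|^2$. The second contributes $O(n^{-1/2})$, since $D_u\chi\lesssim G_u/n$. Hence
$$E|\chi|^2\le C\varepsilon. \tag{6.8}$$

Suppose that $K\ge c_1\mathrm{Id}$, $|Q|\le C$ and $|\chi|\le\epsilon_1<c_1$. Apply the Cauchy–Schwarz inequality for $Q^+$ to the vectors $(y,0)$ and $(0,y)$, with $|y|=1$:
$$(c_1-\epsilon_1)^2\le(y^T\Gamma y+\epsilon_1)(C+\epsilon_1).$$
For a small fixed $\epsilon_1$, this gives $\Sigma\ge c_2\mathrm{Id}$ with $c_2>0$. By (6.8) and Markov's inequality,
$$P(\Sigma\ge c_2\mathrm{Id})\ge1-C\varepsilon. \tag{6.9}$$

*Step 3. Reduction to the score.* Let
$$\mathcal E_2=\mathcal E_1\cap\{\Sigma\ge c_2\mathrm{Id}\}\cap\{|S|\le\epsilon_0\sqrt n\},$$
so that $P(\mathcal E_2^c)\le C\varepsilon$. Take $\epsilon_0$ small. On $\mathcal E_2$, (6.6) and the Lipschitz bounds place $(U,\Sigma)$ and $(\hat U,\hat\Sigma)$ in a fixed compact convex set $\mathcal K$ of pairs of positive definite matrices.

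Both statistics have the form $T=\sqrt n\,\mathsf a(\hat U,\hat\Sigma)^T\hat U(\hat\theta-\theta^\star)$, where
$$\mathsf a(U,\Sigma)=\Sigma^{-1/2}y\qquad\text{or}\qquad\mathsf a(U,\Sigma)=\frac{U^{-1}y}{(y^TU^{-1}\Sigma U^{-1}y)^{1/2}}.$$
On $\mathcal K$, the map $\mathsf a$ is bounded and Lipschitz uniformly in $y$, and $\mathsf a^T\Sigma\,\mathsf a=1$. Extend it by composing with the projection on $\mathcal K$, and put $a=-\mathsf a(U,\Sigma)$. Then
$$|a|\le C,\qquad D_wa\lesssim G_w/n,\qquad E|1-a^T\Gamma a|\le C\varepsilon. \tag{6.10}$$
For the last bound, note that $1-a^T\Gamma a$ vanishes on $\mathcal E_2$, is bounded on the overwhelming event $\mathcal E_1$, and is $\mathcal O(1)$.

By (6.6) and the Lipschitz bounds, $|T-a^TS|\le C_3n^{-1/2}|S|^2$ on $\mathcal E_2$. It therefore suffices to prove the Berry–Esseen bound for each of the two functionals
$$F=a^TS\pm C_3n^{-1/2}|S|^2.$$
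Since $D_wS=J(w)/\sqrt n$ and $S=\mathcal O(1)$, (6.10) gives
$$|D_wF-n^{-1/2}a^TJ(w)|\le Z_w^2\,\mathcal O(1/n). \tag{6.11}$$

*Step 4. Stein's method.* Fix $z$. The equation
$$\mathsf f'(x)-x\mathsf f(x)=1\{x\le z\}-F_{\mathcal N}(z)$$
has an absolutely continuous solution such that $|\mathsf f|$, $|\mathsf f'|$ and $|x\mathsf f(x)|$ are at most 1, and $x\mathsf f(x)$ is nondecreasing (Chen, Goldstein and Shao (2011), Lemma 2.3). The value $\mathsf f'(z)$ is defined by the equation.

The function $\omega(x)=x\mathsf f(x)+1\{x>z\}$ is bounded and nondecreasing, and $|\mathsf f'(x)-\mathsf f'(x')|\le|\omega(x)-\omega(x')|$. Consequently,
$$|D_w\mathsf f(F)-\mathsf f'(F)D_wF|\le D_wF\cdot D_w\omega(F). \tag{6.12}$$

Apply (6.4) to the bounded functional $a\,\mathsf f(F)$. By (6.3) and (6.10),
$$E[F\mathsf f(F)]=n^{-1/2}E\int_\Lambda a^T\tilde v\;D_w\mathsf f(F)\,\tilde\lambda\,dw+O(\varepsilon).$$
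Now replace $D_w\mathsf f(F)$ by $\mathsf f'(F)D_wF$. By (6.11) and (6.10), the main term becomes
$$E[\mathsf f'(F)\,a^T\Gamma a]+O(n^{-1/2})=E\mathsf f'(F)+O(\varepsilon).$$
The right side of (6.12) is nonnegative, and $|a^T\tilde v|\le C(1+|\tilde v|^2)$. So the cost of the replacement is at most a constant times
$$\mathcal R=n^{-1/2}E\int_\Lambda(1+|\tilde v|^2)\,D_wF\;D_w\omega(F)\,\tilde\lambda\,dw.$$

Put $f_*=(1+|\tilde v|^2)J$. Use (6.11) and the bound on $D_wa$, then read (6.4) from right to left:
$$\mathcal R=\frac1nE\int_\Lambda f_*^T\,D_w\big(a\,\omega(F)\big)\tilde\lambda\,dw+O(n^{-1/2})=\frac1nE\big[\omega(F)\,a^TI(f_*)\big]+O(\varepsilon).$$
Lemma 7 gives $E|I(f_*)|\le C\sqrt n$, so $\mathcal R=O(\varepsilon)$.

*Conclusion step.* We have shown that
$$|P(F\le z)-F_{\mathcal N}(z)|=|E[\mathsf f'(F)-F\mathsf f(F)]|\le C\varepsilon,$$
uniformly in $y$ and $z$. Step 3 transfers this bound to $T_y$ and $T_y'$. The vector convergence follows from the Cramér–Wold theorem. ∎

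### 6.4. Proof of Corollary 3

(i) For $b\le1$, (6.3) and (6.4) give $ES=O(b)$ and $E(y^TS)^2=E[y^T\Sigma y]+O(b)$. Since $\Sigma=\mathcal O(1)$, (6.9) gives $E[y^T\Sigma y]\ge c_2-C\sqrt\varepsilon$.

(ii) Let $U_\infty=E[vv^T\lambda]$, and let $\Sigma_\infty$ be the symmetric part of $E[vJ_\infty^T\lambda]$. Both are evaluated at the origin with an independent mark.

Fix $w$ and let $\min\{R,\operatorname{dist}(w,\Lambda^c)\}\to\infty$. By (6.2), $\tilde v\to v$ and $\tilde\lambda\to\lambda$ pointwise. By dominated convergence in (6.7), $J(w)\to J_\infty(w)$. The integrands of $U$ and $\Gamma$ are $\lesssim G_w$, so they converge in $L^1$ to their untruncated versions. By stationarity, this convergence is uniform in the location of $w$.

As $\ell\to\infty$, the fraction of $\Lambda$ within any fixed distance of $\Lambda^c$ tends to zero. The mean ergodic theorem therefore gives
$$U\to U_\infty,\qquad\Sigma\to\Sigma_\infty\qquad\text{in }L^1\text{ as }\ell,R\to\infty, \tag{6.13}$$
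whatever the behaviour of $b$.

When $b\to0$, Section 6.2 and (6.9) show that both limits are positive definite. By Theorem 1 and the Lipschitz bounds, $\hat U$ and $\hat\Sigma$ converge in probability to the same limits. Theorem 2 then gives (4.1). ∎

### 6.5. Proof of Theorem 4

Constants may now depend on $P$ and on $\liminf n/L^d$. The intensity $\nu=E\lambda(0|\Phi)$ is positive.

*Part (i).* Since $b/\sqrt n\to0$, Theorem 1 and its proof apply. Thus (6.6) holds with probability tending to one, and $\bar U\to U_\infty$ in probability by (6.13).

The first coordinate of $S$ is $S_1=X+Y$, where
$$X=n^{-1/2}\Big(|\Phi_\Lambda|-\int_\Lambda\lambda\,du\Big),\qquad Y=n^{-1/2}\int_\Lambda e(u)\,du.$$
By (2.1) and Lemma 6(a), $EX=0$ and
$$EX^2=\frac1nE\int_\Lambda\lambda(w|\Phi)\Big(1-\int_\Lambda D_w\lambda(u|\Phi)\,du\Big)dw\le C.$$

Next, $e(u)=\lambda(u|\Phi)(1-e^{\Xi(u)})$, where $\Xi(u)=\sum_{w\in\Phi\setminus W_u}\theta^{\star T}g(u-w)$. All terms of this sum have the same sign. So $e$ has a fixed sign, and
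$$|e(u)|\ge\tfrac12\lambda(u|\Phi)\min\big\{1,\;cL^{-\gamma}|\Phi_{2W\setminus W}|\big\}.$$
By the ergodic theorem, $|Y|\ge c''L^{3d/2-\gamma}$ with probability tending to one, for some $c''>0$. If $\gamma<3d/2$, the claim follows from (6.6).

Let $\gamma=3d/2$. A centred Gaussian limit for $\sqrt n(\hat\theta-\theta^\star)$ would give one for $S_1$, by (6.6). But for a fixed sign, $\pm S_1\ge\pm X+c''$ with probability tending to one. Since $X$ is centred and uniformly integrable, the limit of $\pm S_1$ would have mean at least $c''$. This is a contradiction.

*Part (ii).* We compare with the ordinary pseudolikelihood on $\Lambda$ computed from a window $W'\supset W$. Choose $W'$ so large that $\operatorname{dist}(\Lambda,W'^c)^{d-\gamma}=o(n^{-1/2})$. Its edge term tends to zero. By (4.1) and (6.6), its normalized score converges to $\mathcal N(0,\Sigma_\infty)$.

With $\hat\nu=L^{-d}|\Phi_W|$, the two local statistics differ by
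$$\zeta(u)=\hat\nu\int_{W^c}g(u-x)\,dx-\sum_{w\in\Phi_{W'\setminus W}}g(u-w).$$
The mean of $\zeta(u)$ is $o(n^{-1/2})$ by the choice of $W'$. The variance hypothesis then gives, uniformly in $u\in\Lambda$,
$$\|\zeta(u)\|_{L^2}\le C\big(L^{-d/2}r^{d-\gamma}+r^{d/2-\gamma}\big)+o(n^{-1/2})=o(n^{-1/2}).$$
Also $e^{c|\zeta(u)|}=\mathcal O(1)$ for every $c$, by (2.3) and (5.1).

The integrands in the two gradients, and in the two Hessians, differ by $\lesssim|\zeta(u)|e^{C|\zeta(u)|}G_u$, uniformly on $\Theta_0$. The sums in the gradients differ by at most $\sum_{u\in\Phi_\Lambda}|\zeta(u)|$. This sum has mean $o(\sqrt n)$, by (2.1) and the Cauchy–Schwarz inequality, because adding a point in $\Lambda$ changes $\zeta$ by $O(L^{-d})$.

So the gradients differ by $o_P(\sqrt n)$ and the Hessians by $o_P(n)$, uniformly on $\Theta_0$. The corrected contrast is concave, and the argument leading to (6.6) gives (4.1). ∎

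## References

- Ba, I. and Coeurjolly, J.-F. (2020). Inference for possibly high-dimensional inhomogeneous Gibbs point processes. arXiv:2003.09830.
- Bertin, E., Billiot, J.-M. and Drouilhet, R. (1999). Existence of "nearest-neighbour" spatial Gibbs models. *Adv. Appl. Probab.* 31.
- Billiot, J.-M., Coeurjolly, J.-F. and Drouilhet, R. (2008). Maximum pseudolikelihood estimator for exponential family models of marked Gibbs point processes. *Electron. J. Stat.* 2.
- Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method.* Springer.
- Coeurjolly, J.-F. and Drouilhet, R. (2010). Asymptotic properties of the maximum pseudo-likelihood estimator for stationary Gibbs point processes including the Lennard-Jones model. *Electron. J. Stat.* 4.
- Coeurjolly, J.-F. and Lavancier, F. (2017). Parametric estimation of pairwise Gibbs point processes with infinite range interaction. *Bernoulli* 23.
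- Coeurjolly, J.-F. and Rubak, E. (2013). Fast covariance estimation for innovations computed from a spatial Gibbs point process. *Scand. J. Stat.* 40.
- Comets, F. and Janžura, M. (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. *J. Appl. Probab.* 35.
- Deb, N. (2025). Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields. arXiv:2510.04972.
- Geman, S. and Graffigne, C. (1986). Markov random field image models and their applications to computer vision. *Proc. Int. Congress of Mathematicians.*
- Hirsch, C., Otto, M. and Svane, A. M. (2026). Normal and Poisson approximation for Gibbs point processes with pair potentials. arXiv:2601.18695.
- Jensen, J. L. and Künsch, H. R. (1994). On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes. *Ann. Inst. Statist. Math.* 46.
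- Jensen, J. L. and Møller, J. (1991). Pseudolikelihood for exponential family models of spatial point processes. *Ann. Appl. Probab.* 1.
- Lachièze-Rey, R., Peccati, G. and Yang, X. (2022). Quantitative two-scale stabilization on the Poisson space. *Ann. Appl. Probab.* 32.
- Mase, S. (1995). Consistency of the maximum pseudo-likelihood estimator of continuous state space Gibbsian processes. *Ann. Appl. Probab.* 5.
- Nguyen, X. X. and Zessin, H. (1979). Integral and differential characterizations of the Gibbs process. *Math. Nachr.* 88.
- Ruelle, D. (1970). Superstable interactions in classical statistical mechanics. *Comm. Math. Phys.* 18.
- Shao, Q.-M. and Zhang, Z.-S. (2019). Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. *Ann. Probab.* 47.
- Torrisi, G. L. (2017). Probability approximation of point processes with Papangelou conditional intensity. *Bernoulli* 23.
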